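\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\oE}{\overline{E}}

\title[Non-uniqueness for the plasma problem]{Non-uniqueness of variational solutions of the superlinear plasma problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the uniqueness of variational solutions of the Berestycki--Brezis free boundary problem with power nonlinearity. In dimension $N\geq3$ we prove that balls are the only domains where uniqueness holds for all currents and all subcritical powers. On any other bounded domain, convex or not, and for every power close to $N/(N-2)$, some current admits two variational solutions with different boundary values, and we compute the size of the jump. We also obtain non-uniqueness on planar domains of second kind for large powers and, for each fixed power and dimension, on all domains with large Faber--Krahn ratio.
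\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the uniqueness of variational solutions of a classical free boundary problem from plasma physics.

\smallskip
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded, connected, open set with Lipschitz boundary (a {\em domain}, from now on), and let
\[
1<p<p_N,\qquad p_N:=\frac N{N-2}\ \text{ if }N\geq3,\qquad p_2:=\infty\,.
\]
Given a {\em current} $I>0$, the plasma problem asks for a constant $\gamma\in\R$ and a function $v\in\gamma+H_0^1(\Omega)$ such that
\begin{equation}
\label{eq:plasma}
-\Delta v=v_+^p\quad\text{in }\Omega\,,\qquad\int_\Omega v_+^p=I\,.
\end{equation}
The model with $p=1$ was studied by Temam \cite{T1,T2}, and the superlinear one by Berestycki and Brezis \cite{BB}. They proved that for every $I>0$ there is a {\em variational solution}, that is, a minimizer of
\begin{equation}
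\label{eq:Psi}
\frac12\int_\Omega|\nabla v|^2-\frac1{p+1}\int_\Omega v_+^{p+1}+I\gamma
\end{equation}
among all pairs $(\gamma,v)$ satisfying the integral constraint in \eqref{eq:plasma}.

We work with the equivalent formulation in terms of the density $\rho=v_+^p/I$. Let $\PP(\Omega)$ be the set of probability densities on $\Omega$, let $G$ be the inverse of the Dirichlet Laplacian, and set
\[
m:=1+\frac1p\,,\qquad X_m(\rho):=\int\rho^m\,,\qquad\EE(\rho):=\frac12\int_\Omega\rho\,G\rho\,.
\]
We call $\EE(\rho)$ the {\em energy} of $\rho$. With $\lambda:=I^{1-1/p}$, variational solutions correspond to the minimizers of
\begin{equation}
\label{eq:F}
f_p(\lambda):=\inf_{\rho\in\PP(\Omega)\cap L^m}F_{p,\lambda}(\rho)\,,\qquad F_{p,\lambda}(\rho):=\frac1mX_m(\rho)-\lambda\,\EE(\rho)
\end{equation}
(see Remark \ref{rem:dual}). We denote by $\VV_p(\lambda)$ the set of these minimizers. Each of them satisfies
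\begin{equation}
\label{eq:EL}
\rho=(\alpha+\lambda\,G\rho)_+^p
\end{equation}
for a constant $\alpha=\alpha(\rho)$, and the boundary value in \eqref{eq:plasma} is $\gamma=I^{1/p}\alpha$. If $\alpha>0$ the plasma fills $\Omega$ and the solution is called {\em positive}. If $\alpha<0$ there is a free boundary inside $\Omega$.

Whether variational solutions are unique is a question that goes back to \cite{BB}; see the introduction of \cite{BJ} for its history. Bartolucci and Jevnikar \cite{BJ} proved uniqueness on every smooth domain for $\lambda$ below an explicit threshold, expressed through a Sobolev constant of $\Omega$. On balls, uniqueness holds for every $p$ and $\lambda$ (see \cite{BS} for $N=2$, and \cite{BJWW} and its references for all $N$). The continuation of the branch of solutions on general domains is studied in \cite{BHJY,BJWW2}. The known examples of non-uniqueness (see e.g.\ \cite{Sch,CF,CPY}) rely on the presence of several possible locations for the plasma. They give no information on convex domains, whose Robin function has a single critical point (see \cite{CT} for $N\geq3$). As far as we know, for no domain other than the ball has uniqueness been proved for all $p$ and $\lambda$, and for no convex domain has it been disproved.

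To leave aside the non-uniqueness that may be caused by symmetries, we set
\[
Z_{p,\Omega}:=\left\{\lambda>0\,:\,\text{there are }\rho^-,\rho^+\in\VV_p(\lambda)\text{ with }\alpha(\rho^-)\neq\alpha(\rho^+)\right\}
\]
and ask:
\begin{equation}
\label{Q}
\text{for which domains }\Omega\text{ is }Z_{p,\Omega}=\emptyset\text{ for every }p\in(1,p_N)\,?\tag{Q}
\end{equation}
Our main result answers \eqref{Q} completely in dimension at least three.

\begin{theorem}
\label{thm:main}
Let $N\geq3$ and let $\Omega$ be any domain that is not a ball. Then there exists $p_\Omega\in(1,p_N)$ such that $Z_{p,\Omega}\neq\emptyset$ for every $p\in[p_\Omega,p_N)$.
\end{theorem}

The theorem applies, for instance, to cubes and to ellipsoids arbitrarily close to a ball. Only the value of $p_\Omega$ depends on the shape.

We can also describe the two solutions. Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^N$, write the Green function of $\Omega$ as $\Gamma(x-y)-H(x,y)$, and let $\tau_\Omega$ be the minimum of the Robin function $\tau(x):=H(x,x)$. At the critical power $p=p_N$ we have $m=m_c:=2-2/N$, and there is a largest value $\lambda_c=\lambda_c(N)$ for which \eqref{eq:F} is finite (see \cite{Wo,WY,BCL}; its formula is \eqref{eq:lc} below). We put
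\begin{equation}
\label{eq:delta}
F_c:=F_{p_N,\lambda_c}\,,\qquad f_c:=\inf_{\PP(\Omega)\cap L^{m_c}}F_c\,,\qquad L:=\frac{\lambda_c\tau_\Omega}2\,,\qquad\delta_\Omega:=L-f_c\,.
\end{equation}

\begin{theorem}
\label{thm:jump}
Let $N\geq3$ and let $\Omega$ be a domain that is not a ball. Then $\delta_\Omega>0$, and for $p\in[p_\Omega,p_N)$ there are $\lambda_p\in Z_{p,\Omega}$ and $\rho_p^\pm\in\VV_p(\lambda_p)$ such that, as $p\to p_N$:
\begin{itemize}
\item[(i)] $\lambda_p\to\lambda_c$;
\item[(ii)] $\alpha(\rho_p^-)$ is bounded and, up to subsequences, $\rho_p^-$ converges in $L^{m_c}(\Omega)$ to a minimizer of $F_c$;
\item[(iii)] up to subsequences, $\rho_p^+$ converges weakly to a Dirac mass at a minimum point of $\tau$, and
\[
\lim_{p\to p_N}(p_N-p)\,\alpha(\rho_p^+)=-\frac{2\delta_\Omega}{N-2}\,.
\]
\end{itemize}
\end{theorem}

In the plane, the role of the critical problem is played by the mean field equation
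\begin{equation}
\label{eq:mfe}
-\Delta\psi=\frac{e^{8\pi\psi}}{\int_\Omega e^{8\pi\psi}}\quad\text{in }\Omega\,,\qquad\psi=0\quad\text{on }\partial\Omega\,.
\end{equation}
A smooth planar domain is {\em of second kind} if \eqref{eq:mfe} has a solution \cite{CLMP1,CCL,BL}. Discs are not of second kind, whereas all convex domains with large isoperimetric ratio are \cite{BDM}.

\begin{theorem}
\label{thm:plane}
Let $\Omega\subset\R^2$ be a smooth domain of second kind. Then there exists $p_\Omega>1$ such that for every $p\geq p_\Omega$ there is $\lambda_p\in Z_{p,\Omega}$, with two positive variational solutions having different boundary values. Moreover $p\lambda_p\to8\pi$ as $p\to\infty$.
\end{theorem}

If $\Omega$ is far enough from a ball, $p$ need not be close to $p_N$. Let $\mu_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{theorem}
\label{thm:far}
For every $N\geq2$ and $p\in(1,p_N)$ there is $K=K(N,p)$ with the following property. If $|\Omega|\,\mu_1(\Omega)^{N/2}\geq K$, then no variational solution has $\alpha=0$, and there are $\lambda>0$ and $\rho^\pm\in\VV_p(\lambda)$ with $\alpha(\rho^+)<0<\alpha(\rho^-)$.
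\end{theorem}

A domain lying between two parallel hyperplanes at distance $d$ has $\mu_1(\Omega)\geq\pi^2/d^2$. Hence Theorem \ref{thm:far} covers all sufficiently long or flat convex domains, and on these the free boundary appears with a jump.

\smallskip
Let us explain where the results come from. The strategy is the one used by Dovetta \cite{D} to prove that normalized ground states of nonlinear Schr\"odinger equations on metric graphs are not unique for powers slightly below the $L^2$-critical one. It first appeared, for the $\mathcal T$-graph, in \cite{ACT}, and it rests on the duality between action and energy ground states of \cite{DST}. Uniqueness for all values of the parameter forces the level of a dual problem to be convex. One disproves this convexity at the critical power, by comparing a state at the threshold with concentrating ones, and then perturbs the power.

In our setting the dual problem is the minimization at fixed energy,
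\[
h_p(E):=\inf\left\{\tfrac1mX_m(\rho)\,:\,\rho\in\PP(\Omega)\cap L^m,\ \EE(\rho)=E\right\}.
\]
Let $E_0$ be the energy of the uniform density. The relevant failure of convexity is:
\begin{equation}
\label{P}
\begin{gathered}
\text{there are bounded }\sigma_1,\sigma_2\in\PP(\Omega)\text{ and }\theta\in(0,1)\text{ such that}\\
\oE:=(1-\theta)\EE(\sigma_1)+\theta\EE(\sigma_2)>E_0\quad\text{and}\quad h_p(\oE)>\frac{(1-\theta)X_m(\sigma_1)+\theta X_m(\sigma_2)}m\,.
\end{gathered}\tag{P}
\end{equation}
The new ingredient is that, for $N\geq3$, property \eqref{P} holds at $p=p_N$ on {\em every} domain but the ball. The critical extremals in $\R^N$ have compact support, so they fit into $\Omega$. By the mean value property they reach exactly the level $L$ of concentrating sequences, but they are not critical points of $F_c$ unless $\Omega$ is a ball. Therefore $f_c<L$ (Proposition \ref{prop:crit}); we are not aware of this inequality in the literature. In the plane, the corresponding failure of convexity is the non-concavity of Onsager's entropy on domains of second kind, found in \cite{CLMP2}. First order transitions of that entropy on dumbbell domains are constructed in \cite{BCN}. Theorem \ref{thm:far} follows instead from the familiar comparison between a uniform phase and a droplet.

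As a by-product we obtain a characterization of balls.

\begin{corollary}
\label{cor:ball}
For a domain $\Omega\subset\R^N$, $N\geq3$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is a ball;
\item[(b)] for all $p\in(1,p_N)$ and $I>0$, problem \eqref{eq:plasma} has exactly one solution;
\item[(c)] for all $p\in(1,p_N)$ and $I>0$, problem \eqref{eq:plasma} has exactly one variational solution;
\item[(d)] for all $p\in(1,p_N)$ and $I>0$, every solution of \eqref{eq:plasma} is variational.
\end{itemize}
\end{corollary}

For $N=2$ our answer to \eqref{Q} is only partial: we do not decide it for the domains that are not of second kind.

\smallskip
Section \ref{sec:prel} collects the basic properties of variational solutions and shows that \eqref{P} implies non-uniqueness. Section \ref{sec:crit} studies the critical problem. Theorems \ref{thm:main}--\ref{thm:jump} and Corollary \ref{cor:ball} are proved in Section \ref{sec:main}, Theorem \ref{thm:plane} in Section \ref{sec:plane}, and Theorem \ref{thm:far} in Section \ref{sec:far}.

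\medskip
{\bf Notation.} Densities on $\Omega$ are extended by zero to $\R^N$. We write $\|\cdot\|_q$ for the $L^q$ norm and $B_r(x)$ for open balls.

\section{Preliminaries on variational solutions}
\label{sec:prel}

In this section $N\geq2$ and $p\in(1,p_N)$ are fixed. We start with an elementary fact. If $w\in L^{p+1}(\Omega)$ and $\alpha$ is the constant for which $\int_\Omega(\alpha+w)_+^p=1$, then
\begin{equation}
\label{eq:young}
(\alpha+w)_+^p\ \text{ is the only minimizer of }\ \sigma\mapsto\frac1mX_m(\sigma)-\int_\Omega\sigma w\ \text{ on }\PP(\Omega)\cap L^m.
\end{equation}
Indeed, for each $s\in\R$ the function $t\mapsto t^m/m-ts$ is minimal on $[0,\infty)$ only at $t=s_+^p$.

\begin{remark}
\label{rem:dual}
{\rm For completeness we recall why \eqref{eq:Psi} and \eqref{eq:F} are equivalent (see \cite{BB,BJ}). Write $v=\gamma+w$ with $w\in H_0^1(\Omega)$. The constraint determines $\gamma$ in terms of $w$. By the pointwise inequality behind \eqref{eq:young}, the value of \eqref{eq:Psi} is then the minimum of
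\[
\frac12\int_\Omega|\nabla w|^2-\int_\Omega\varrho w+\frac1m\int_\Omega\varrho^m
\]
over $\varrho\geq0$ with $\int_\Omega\varrho=I$, attained only at $\varrho=v_+^p$. Minimizing in $w$ first gives $w=G\varrho$ and the value $I^mF_{p,\lambda}(\varrho/I)$, with $\lambda=I^{1-1/p}$.}
\end{remark}

\begin{proposition}
\label{prop:basic}
The following statements hold.
\begin{itemize}
\item[(i)] For every $\lambda>0$ the set $\VV_p(\lambda)$ is non-empty. Every $\rho\in\VV_p(\lambda)$ satisfies \eqref{eq:EL}, with
\begin{equation}
\label{eq:alpha}
\alpha(\rho)=X_m(\rho)-2\lambda\EE(\rho)=mf_p(\lambda)-(2-m)\lambda\EE(\rho)\,.
\end{equation}
\item[(ii)] The function $f_p$ is continuous on $(0,\infty)$. If $\lambda_n\to\lambda>0$ and $\rho_n\in\VV_p(\lambda_n)$, then up to subsequences $\EE(\rho_n)\to\EE(\rho)$ for some $\rho\in\VV_p(\lambda)$.
\item[(iii)] Let $\rho_n\in\VV_p(\lambda_n)$. If $\lambda_n\to0$, then $\EE(\rho_n)\to E_0$ and $\alpha(\rho_n)>0$ for large $n$. If $\lambda_n\to\infty$, then $\EE(\rho_n)\to\infty$ and $\alpha(\rho_n)<0$ for large $n$.
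\end{itemize}
\end{proposition}

\begin{proof}
For $q>2N/(N+2)$, the compact Sobolev embedding shows that $\EE(\rho)\leq C\|\rho\|_q^2$ and that $\EE$ is sequentially weakly continuous on $L^q(\Omega)$. If also $q<m$, Jensen's inequality for the probability measure $\rho\,dx$ gives $\|\rho\|_q^q\leq X_m(\rho)^{(q-1)/(m-1)}$. Hence
\[
\EE(\rho)\leq CX_m(\rho)^{\vartheta}\,,\qquad\vartheta:=2p\left(1-\frac1q\right),
\]
and $\vartheta<1$ when $q$ is close to $2N/(N+2)$, because $p<p_N$. So $F_{p,\lambda}$ is coercive in $L^m$, uniformly for bounded $\lambda\geq0$, and weakly lower semicontinuous. This gives the existence of minimizers. It also shows that, if $\lambda_n\to\lambda\geq0$, minimizers of $F_{p,\lambda_n}$ converge weakly up to subsequences to a minimizer of $F_{p,\lambda}$, with convergence of the energies. Since $f_p$ is finite and concave, (ii) follows.

Let $\rho\in\VV_p(\lambda)$ and $\psi:=G\rho\in H_0^1(\Omega)\subset L^{p+1}(\Omega)$. As $\EE$ is a non-negative quadratic form,
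\begin{equation}
\label{eq:convex}
\EE(\sigma)\geq\EE(\rho)+\int_\Omega(\sigma-\rho)\psi\qquad\text{for all }\sigma\in L^m(\Omega)\,.
\end{equation}
Therefore $\rho$ minimizes $X_m(\sigma)/m-\lambda\int_\Omega\sigma\psi$, and \eqref{eq:young} yields \eqref{eq:EL}. Multiplying $\rho^{1/p}=(\alpha+\lambda\psi)_+$ by $\rho$ and integrating, we get \eqref{eq:alpha}.

The only minimizer for $\lambda=0$ is the uniform density, so $\EE(\rho_n)\to E_0$ when $\lambda_n\to0$. Then $\alpha(\rho_n)>0$ for large $n$, by \eqref{eq:alpha} and $X_m\geq|\Omega|^{-1/p}$. Finally, for any bounded $\sigma\in\PP(\Omega)$, minimality gives $\EE(\rho_n)\geq\EE(\sigma)-X_m(\sigma)/(m\lambda_n)$. Since $\EE(\sigma)$ can be arbitrarily large, $\EE(\rho_n)\to\infty$ when $\lambda_n\to\infty$. In this case $f_p(\lambda_n)<0$ for large $n$, and $\alpha(\rho_n)<0$ by \eqref{eq:alpha}.
\end{proof}

Since $m<2$, formula \eqref{eq:alpha} shows that $\lambda\in Z_{p,\Omega}$ exactly when $\VV_p(\lambda)$ contains two elements with different energies.

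\begin{lemma}
\label{lem:gap}
Let $\Theta:(0,\infty)\times\R\to\R$ be continuous. Assume that $\Theta(\lambda,\EE(\rho))$, for $\rho\in\VV_p(\lambda)$, never vanishes, is negative for all small $\lambda$, and is positive for all large $\lambda$. Then there are $\lambda>0$ and $\rho^\pm\in\VV_p(\lambda)$ such that $\Theta(\lambda,\EE(\rho^-))<0<\Theta(\lambda,\EE(\rho^+))$.
\end{lemma}

\begin{proof}
Let $A^\pm$ be the set of $\lambda>0$ such that $\pm\Theta(\lambda,\EE(\rho))\geq0$ for some $\rho\in\VV_p(\lambda)$. These two sets are non-empty and cover $(0,\infty)$. By Proposition \ref{prop:basic}(ii) they are closed in $(0,\infty)$, so they intersect.
\end{proof}

\begin{lemma}
\label{lem:P}
If \eqref{P} holds, then no variational solution has energy $\oE$, and there are $\lambda>0$ and $\rho^\pm\in\VV_p(\lambda)$ with $\EE(\rho^-)<\oE<\EE(\rho^+)$. In particular, $\lambda\in Z_{p,\Omega}$.
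\end{lemma}

\begin{proof}
If $\rho\in\VV_p(\lambda)$ had energy $\oE$, then
\[
h_p(\oE)-\lambda\oE\leq F_{p,\lambda}(\rho)\leq(1-\theta)F_{p,\lambda}(\sigma_1)+\theta F_{p,\lambda}(\sigma_2)\,.
\]
The terms containing $\lambda$ cancel, and what is left contradicts \eqref{P}. By Proposition \ref{prop:basic}(iii), Lemma \ref{lem:gap} now applies to $\Theta(\lambda,E)=E-\oE$.
\end{proof}

\section{Asymptotic estimates at the critical power $p=N/(N-2)$}
\label{sec:crit}

In this section and in the next one $N\geq3$. We write $X_c:=X_{m_c}$ and
\[
W(\rho):=\frac12\iint\Gamma(x-y)\rho(x)\rho(y)\,dx\,dy\,,\qquad R(\rho):=\frac12\iint H(x,y)\rho(x)\rho(y)\,dx\,dy\,,
\]
so that $\EE=W-R$. The quadratic form $W$ is positive definite. We use the following known result \cite[Section 3]{BCL}: the infimum
\begin{equation}
\label{eq:lc}
\lambda_c:=\inf_{\rho\in\PP(\R^N)\cap L^{m_c}}\frac{X_c(\rho)}{m_cW(\rho)}
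\end{equation}
is positive, and it is attained by a continuous radial function $U$ that is positive in $B_1(0)$ and vanishes outside.

The quotient in \eqref{eq:lc} is invariant under translations and mass-preserving dilations. Thus
\[
\Phi(\rho):=\frac1{m_c}X_c(\rho)-\lambda_cW(\rho)
\]
is non-negative on $\PP(\R^N)\cap L^{m_c}$ and vanishes at all translates and dilates of $U$. By homogeneity,
\begin{equation}
\label{eq:hls}
\lambda_cW(g)\leq\frac1{m_c}\|g\|_1^{2/N}X_c(g)\qquad\text{for all }0\leq g\in L^1\cap L^{m_c}.
\end{equation}
On $\Omega$ we have the decomposition
\begin{equation}
\label{eq:split}
F_c=\Phi+\lambda_cR\,.
\end{equation}

Recall that $H$ is positive, symmetric and continuous on $\Omega\times\Omega$. For $y\in\Omega$, the function $H(\cdot,y)$ is harmonic in $\Omega$, continuous on $\overline\Omega$, and equal to $\Gamma(\cdot-y)$ on $\partial\Omega$. In particular, both terms in \eqref{eq:split} are non-negative.

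\begin{lemma}
\label{lem:H}
The function $H$ has the following properties.
\begin{itemize}
\item[(i)] $H(x,y)\to\infty$ as $x,y\to\xi\in\partial\Omega$. In particular, $\tau$ attains its minimum in $\Omega$.
\item[(ii)] If $\rho$ is a probability density, radial about $x_0$ and supported in a closed ball contained in $\Omega$ with centre $x_0$, then
\[
\int_\Omega H(x,y)\rho(y)\,dy=H(x,x_0)\quad\text{for all }x\in\Omega\,,\qquad R(\rho)=\frac{\tau(x_0)}2\,.
\]
\item[(iii)] If $H(\cdot,x_0)$ is constant on a non-empty open set for some $x_0\in\Omega$, then $\Omega$ is a ball.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $k>0$ and put $\Gamma_k:=\min\{\Gamma,k\}$. Let $u\in C(\overline\Omega)$ be harmonic in $\Omega$, with boundary values $\Gamma_k(\cdot-\xi)$. Since $\Gamma_k$ is uniformly continuous, $\Gamma(\cdot-y)\geq\Gamma_k(\cdot-\xi)-1$ for $y$ close to $\xi$. By the maximum principle $H(\cdot,y)\geq u-1$ for such $y$. As $u(\xi)=k$ and $k$ is arbitrary, (i) follows.

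(ii) Apply the mean value property in $y$, and then in $x$.

(iii) By analyticity, $H(\cdot,x_0)$ is constant in $\Omega$. Hence $\Gamma(\cdot-x_0)$ is constant on $\partial\Omega$, so $\partial\Omega$ lies on a sphere centred at $x_0$. A bounded open set containing $x_0$, whose boundary lies on such a sphere, is the corresponding ball.
\end{proof}

From now on $x_0$ is a fixed minimum point of $\tau$, and
\[
U_r(x):=r^{-N}U\left(\frac{x-x_0}r\right),\qquad0<r<\operatorname{dist}(x_0,\partial\Omega)\,.
\]
We set $\tau(\xi):=\infty$ for $\xi\in\partial\Omega$.

\begin{lemma}
\label{lem:conc}
Let $\rho_n\in\PP(\Omega)\cap L^{m_c}$ satisfy $X_c(\rho_n)\to\infty$ and $\Phi(\rho_n)=o(X_c(\rho_n))$. Then, up to subsequences, $\rho_n$ converges weakly to the Dirac mass at some $\xi\in\overline\Omega$, and $\liminf_nR(\rho_n)\geq\tau(\xi)/2$.
\end{lemma}

\begin{proof}
Up to subsequences, $\rho_n$ converges weakly to a probability measure $\nu$ on $\overline\Omega$. Suppose that $\nu$ is not a Dirac mass. Then there is a hyperplane $\{x\cdot e=a\}$, with $|e|=1$, that is $\nu$-negligible and has positive $\nu$-measure on both sides. Let $k<1$ be the larger of these two measures. Choose $\varepsilon>0$ so small that $\eta:=\nu(\{|x\cdot e-a|\leq\varepsilon\})$ satisfies $k^{1/N}+\eta^{1/N}<1$.

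Let $g_{1,n},g_{2,n},g_{3,n}$ be the restrictions of $\rho_n$ to $\{x\cdot e<a-\varepsilon\}$, $\{x\cdot e>a+\varepsilon\}$ and $\{|x\cdot e-a|\leq\varepsilon\}$. Then
\[
\limsup_n\|g_{i,n}\|_1\leq k\quad(i=1,2)\,,\qquad\limsup_n\|g_{3,n}\|_1\leq\eta\,.
\]
The supports of $g_{1,n}$ and $g_{2,n}$ are at distance at least $2\varepsilon$, so their mutual interaction is bounded. By \eqref{eq:hls},
\[
\lambda_cW(g_{1,n}+g_{2,n})\leq\big(k^{2/N}+o(1)\big)\frac{X_c(\rho_n)}{m_c}+C_\varepsilon\,,\qquad\lambda_cW(g_{3,n})\leq\big(\eta^{2/N}+o(1)\big)\frac{X_c(\rho_n)}{m_c}\,.
\]
The triangle inequality for $\sqrt W$ and $X_c(\rho_n)\to\infty$ give
\[
\limsup_n\frac{m_c\lambda_cW(\rho_n)}{X_c(\rho_n)}\leq\big(k^{1/N}+\eta^{1/N}\big)^2<1\,,
\]
which contradicts $\Phi(\rho_n)=o(X_c(\rho_n))$. Hence $\nu$ is the Dirac mass at some $\xi\in\overline\Omega$.

Given $t<\tau(\xi)$, we have $H(x,y)>t$ for $x,y$ near $\xi$, by continuity or by Lemma \ref{lem:H}(i). Since $H>0$ everywhere, $\liminf_nR(\rho_n)\geq t/2$.
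\end{proof}

The next proposition is the core of the argument. Recall the notation \eqref{eq:delta}.

\begin{proposition}
\label{prop:crit}
The following statements hold.
\begin{itemize}
\item[(i)] $F_c(U_r)=L$ for every $r$, and $\EE(U_r)\to\infty$ as $r\to0$.
\item[(ii)] If $\rho_n\in\PP(\Omega)\cap L^{m_c}$ and $\EE(\rho_n)\to\infty$, then $\liminf_nF_c(\rho_n)\geq L$.
\item[(iii)] If $\Omega$ is not a ball, then $f_c<L$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\Phi(U_r)=0$, and $R(U_r)=\tau_\Omega/2$ by Lemma \ref{lem:H}(ii). Moreover $\EE(U_r)=r^{2-N}W(U)-\tau_\Omega/2$.

(ii) We may pass to a subsequence along which the lower limit is a finite limit. Then $\Phi(\rho_n)$ is bounded by \eqref{eq:split}, and $X_c(\rho_n)\geq m_c\lambda_c\EE(\rho_n)\to\infty$. Since $F_c\geq\lambda_cR$, the claim follows from Lemma \ref{lem:conc}.

(iii) By (i), $f_c\leq L$. Suppose that $f_c=L$ and fix $r$. Then $U_r$ minimizes both $F_c$ and $\Phi$ on $\PP(\Omega)\cap L^{m_c}$. Let $\varphi\in C_c^\infty(B_r(x_0))$ have zero integral. As $U_r$ is bounded away from zero on the support of $\varphi$, the function $U_r+t\varphi$ is in $\PP(\Omega)$ for small $|t|$. The derivatives at $t=0$ of $F_c(U_r+t\varphi)$ and $\Phi(U_r+t\varphi)$ exist and vanish. By \eqref{eq:split} and Lemma \ref{lem:H}(ii),
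\[
0=\frac d{dt}R(U_r+t\varphi)\Big|_{t=0}=\iint H(x,y)U_r(y)\varphi(x)\,dy\,dx=\int_\Omega H(x,x_0)\varphi(x)\,dx\,.
\]
Since $\varphi$ is arbitrary, $H(\cdot,x_0)$ is constant in $B_r(x_0)$. By Lemma \ref{lem:H}(iii), $\Omega$ is a ball.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:jump} and Corollary \ref{cor:ball}}
\label{sec:main}

Let $\Omega$ be a domain that is not a ball. Then $\delta:=\delta_\Omega>0$ by Proposition \ref{prop:crit}(iii). In this section $o(1)$ refers to the limit $p\to p_N$, that is, $m\to m_c$ from above.

We need two comparisons with the critical functional. Young's inequality gives $t^{m_c}/m_c\leq t^m/m+1/m_c-1/m$ for $t\geq0$. Hence, for all $\lambda\geq0$ and $\rho\in\PP(\Omega)\cap L^m$,
\begin{equation}
\label{eq:below}
F_{p,\lambda}(\rho)\geq F_c(\rho)-(\lambda-\lambda_c)\EE(\rho)-\varepsilon_p\,,\qquad\varepsilon_p:=|\Omega|\left(\frac1{m_c}-\frac1m\right)=o(1)\,.
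\end{equation}
For each fixed bounded $\sigma\in\PP(\Omega)$, dominated convergence gives, uniformly in $\lambda$,
\begin{equation}
\label{eq:above}
F_{p,\lambda}(\sigma)=F_c(\sigma)-(\lambda-\lambda_c)\EE(\sigma)+o(1)\,.
\end{equation}
Note also that $f_c$ is the infimum of $F_c$ over bounded densities, by truncation and the continuity of $F_c$ on $L^{m_c}(\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a bounded $\sigma_1\in\PP(\Omega)$ with $F_c(\sigma_1)<f_c+\delta/4$. By Proposition \ref{prop:crit}(ii), there is $\oE>\max\{E_0,\EE(\sigma_1)\}$ such that
\begin{equation}
\label{eq:Ebar}
F_c(\rho)\geq f_c+\frac34\delta\qquad\text{whenever }\EE(\rho)\geq\oE\,.
\end{equation}
By Proposition \ref{prop:crit}(i), we can choose $\sigma_2:=U_r$ with $r$ so small that $\oE=(1-\theta)\EE(\sigma_1)+\theta\EE(\sigma_2)$ for some $\theta\in(0,1/3)$. Since $F_c(\sigma_2)=f_c+\delta$,
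\[
(1-\theta)F_c(\sigma_1)+\theta F_c(\sigma_2)<f_c+\frac\delta2\,.
\]
None of these choices depends on $p$. Using \eqref{eq:below} and \eqref{eq:above} with $\lambda=\lambda_c$, together with \eqref{eq:Ebar}, we obtain for all $p$ close enough to $p_N$
\[
h_p(\oE)-\lambda_c\oE\geq f_c+\frac34\delta-\varepsilon_p>(1-\theta)F_{p,\lambda_c}(\sigma_1)+\theta F_{p,\lambda_c}(\sigma_2)\,.
\]
Adding $\lambda_c\oE$ to both sides gives \eqref{P}. By Lemma \ref{lem:P}, there are $\lambda_p\in Z_{p,\Omega}$ and $\rho_p^\pm\in\VV_p(\lambda_p)$ with
\begin{equation}
\label{eq:two}
\EE(\rho_p^-)<\oE<\EE(\rho_p^+)\,.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Let $\sigma_1$, $\oE$, $\lambda_p$ and $\rho_p^\pm$ be as in the previous proof, and write $f_p:=f_p(\lambda_p)$. We proceed in four steps.

\smallskip
{\em Step 1: $\lambda_p\to\lambda_c$ and $\EE(\rho_p^+)\to\infty$.} By \eqref{eq:two},
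\[
-\lambda_p\oE\leq F_{p,\lambda_p}(\rho_p^-)\leq\frac1mX_m(U_r)-\lambda_p\EE(U_r)\,.
\]
Hence, for every small $r$,
\[
\limsup_{p\to p_N}\lambda_p\leq\frac{X_c(U_r)}{m_c\big(\EE(U_r)-\oE\big)}=\frac{L+\lambda_c\EE(U_r)}{\EE(U_r)-\oE}\,.
\]
Letting $r\to0$ gives $\limsup\lambda_p\leq\lambda_c$. On the other hand, $F_{p,\lambda_p}(\rho_p^+)\leq F_{p,\lambda_p}(\sigma_1)$. By \eqref{eq:below}, \eqref{eq:above} and \eqref{eq:Ebar}, this implies
\[
(\lambda_p-\lambda_c)\big(\EE(\rho_p^+)-\EE(\sigma_1)\big)\geq F_c(\rho_p^+)-F_c(\sigma_1)-o(1)\geq\frac\delta2-o(1)\,.
\]
The second factor on the left is positive, so $\lambda_p>\lambda_c$ for $p$ close to $p_N$. Thus $\lambda_p\to\lambda_c$, and the same inequality forces $\EE(\rho_p^+)\to\infty$.

\smallskip
{\em Step 2: behaviour of $\rho_p^-$.} By \eqref{eq:above} and Step 1, $\limsup f_p\leq f_c$. Since $\EE(\rho_p^-)<\oE$, \eqref{eq:below} gives $f_p\geq F_c(\rho_p^-)-o(1)$. Therefore
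\begin{equation}
\label{eq:fp}
f_p\to f_c\,,\qquad F_c(\rho_p^-)\to f_c\,.
\end{equation}
In particular $\rho_p^-$ is bounded in $L^{m_c}(\Omega)$, and up to subsequences it converges weakly to some $\rho\in\PP(\Omega)$. As $m_c>2N/(N+2)$, the energies converge. By lower semicontinuity $\rho$ minimizes $F_c$ and $X_c(\rho_p^-)\to X_c(\rho)$, so the convergence is strong. Finally, $\alpha(\rho_p^-)$ is bounded by \eqref{eq:alpha}. This proves (ii).

\smallskip
{\em Step 3: concentration of $\rho_p^+$.} Set $\alpha_p:=\alpha(\rho_p^+)$. By \eqref{eq:alpha}, \eqref{eq:fp} and Step 1, $\alpha_p\to-\infty$. Since $\|G\rho_p^+\|_1=\int_\Omega\rho_p^+\,G1\leq\|G1\|_\infty$, equation \eqref{eq:EL} and Chebyshev's inequality give
\[
|\{\rho_p^+>0\}|\leq\frac{\lambda_p\|G1\|_\infty}{|\alpha_p|}\to0\,.
\]
Let $\rho_p^*$ be the symmetric decreasing rearrangement of $\rho_p^+$. It is supported in a ball whose radius tends to zero. It satisfies $X_m(\rho_p^*)=X_m(\rho_p^+)$ and, by the Riesz inequality \cite[Theorem 3.7]{LL}, $W(\rho_p^*)\geq W(\rho_p^+)$.

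Fix $s>0$ and put $t:=s^{1/(N-2)}$. For $p$ close to $p_N$, the density $t^N\rho_p^*(t(x-x_0))$ is supported in a small ball centred at $x_0$, so it is a competitor in \eqref{eq:F}. Set
\[
\kappa:=\frac{p_N}p-1\,,\qquad a_p:=\frac1mX_m(\rho_p^+)\,,\qquad b_p:=\lambda_pW(\rho_p^+)\,.
\]
The dilation multiplies $X_m$ by $s^{1+\kappa}$ and $W$ by $s$. By minimality and Lemma \ref{lem:H}(ii),
\begin{equation}
\label{eq:dil}
f_p=a_p-b_p+\lambda_pR(\rho_p^+)\leq s^{1+\kappa}a_p-sb_p+\lambda_p\frac{\tau_\Omega}2\,.
\end{equation}
Taking $s=1$ we find $R(\rho_p^+)\leq\tau_\Omega/2$.

Next, $X_c(\rho_p^+)\geq m_c\lambda_c\EE(\rho_p^+)\to\infty$, and by \eqref{eq:split} and \eqref{eq:below}
\[
0\leq\Phi(\rho_p^+)\leq F_c(\rho_p^+)\leq f_p+(\lambda_p-\lambda_c)\EE(\rho_p^+)+\varepsilon_p=o\big(X_c(\rho_p^+)\big)\,.
\]
So Lemma \ref{lem:conc} applies along any sequence $p\to p_N$. Together with $R(\rho_p^+)\leq\tau_\Omega/2$, it shows that every weak limit of $\rho_p^+$ is a Dirac mass at a minimum point of $\tau$, and that $R(\rho_p^+)\to\tau_\Omega/2$.

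\smallskip
{\em Step 4: the size of the jump.} By Step 3 and \eqref{eq:fp}, both $a_p-b_p$ and $f_p-\lambda_p\tau_\Omega/2$ tend to $f_c-L=-\delta$. Writing $s^{1+\kappa}a_p-sb_p=s(s^\kappa-1)a_p+s(a_p-b_p)$ in \eqref{eq:dil}, we get for every fixed $s>0$
\[
s(s^\kappa-1)\,a_p\geq(s-1)\delta+o(1)\,.
\]
Since $s^\kappa-1=(1+o(1))\kappa\log s$, it follows that
\[
\liminf_{p\to p_N}\kappa a_p\geq\frac{s-1}{s\log s}\,\delta\quad\text{if }s>1\,,\qquad\limsup_{p\to p_N}\kappa a_p\leq\frac{s-1}{s\log s}\,\delta\quad\text{if }s<1\,.
\]
Letting $s\to1$ gives $\kappa a_p\to\delta$. As $\lambda_p\EE(\rho_p^+)=a_p-f_p$, formula \eqref{eq:alpha} yields $\kappa\alpha_p\to-(2-m_c)\delta=-2\delta/N$. Since $p_N-p=p\kappa$, this completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
That (a) implies (b) is known (see \cite{BJWW}); we recall the short argument. Let $v$ solve \eqref{eq:plasma} in $B_\ell(0)$. It is a classical solution by elliptic regularity, and $v-\gamma>0$ by the maximum principle. By \cite{GNN}, $v$ is radially decreasing, so $a:=v(0)>0$. Then $v(x)=aV(a^{(p-1)/2}x)$, where $V$ is the radial solution of $-\Delta V=V_+^p$ in $\R^N$ with $V(0)=1$. Hence
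\[
I=a^{(N-(N-2)p)/2}\int_{\{|y|<\ell a^{(p-1)/2}\}}V_+^p\,dy\,.
\]
The right-hand side is strictly increasing in $a$, so $I$ determines $v$. Since variational solutions exist, (b) implies both (c) and (d). By Theorem \ref{thm:main}, (c) implies (a).

It remains to show that (d) fails when $\Omega$ is not a ball. Let $p\in[p_\Omega,p_N)$ and let $\oE$ be as in the proof of Theorem \ref{thm:main}. By the weak continuity of $\EE$, there is a minimizer $\rho$ of $X_m$ on $\{\sigma\in\PP(\Omega)\cap L^m:\EE(\sigma)\geq\oE\}$. It is not uniform, because $\oE>E_0$. Moreover $\EE(\rho)=\oE$, since otherwise a convex combination with the uniform density would lower $X_m$.

Let $\psi:=G\rho$. By \eqref{eq:convex}, $\rho$ also minimizes $X_m$ on $\PP(\Omega)\cap L^m$ under the linear constraint $\int_\Omega\sigma\psi\geq\int_\Omega\rho\psi$. Since $\psi\in W^{2,m}_{\rm loc}(\Omega)$ and $-\Delta\psi=\rho$, the function $\psi$ is not a.e.\ constant on $\{\rho>0\}$. So the normalized restriction of $\rho$ to $\{\psi>\int_\Omega\rho\psi\}$ satisfies the constraint strictly. By the multiplier rule for convex problems, $\rho$ minimizes $X_m(\sigma)/m-\lambda\int_\Omega\sigma\psi$ on $\PP(\Omega)\cap L^m$ for some $\lambda\geq0$, and $\lambda>0$ because $\rho$ is not uniform. By \eqref{eq:young}, $\rho$ solves \eqref{eq:EL}, and thus gives a solution of \eqref{eq:plasma}. Its energy is $\oE$, so by Lemma \ref{lem:P} it is not variational.
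\end{proof}

\section{Planar domains: proof of Theorem \ref{thm:plane}}
\label{sec:plane}

Let $\Omega\subset\R^2$ be smooth and of second kind. Set
\[
S_p(\rho):=p\big(X_m(\rho)-1\big)\,,\qquad S_\infty(\rho):=\int_\Omega\rho\log\rho\,,\qquad F_\infty:=S_\infty-8\pi\EE\,.
\]
With $\beta:=(p+1)\lambda$ we have $(p+1)F_{p,\lambda}-p=S_p-\beta\EE$. By Jensen's inequality and $\log t\leq t-1$,
\begin{equation}
\label{eq:S}
-\log|\Omega|\leq S_\infty(\rho)\leq p\log X_m(\rho)\leq S_p(\rho)\,.
\end{equation}
For bounded $\rho$, moreover, $S_p(\rho)\to S_\infty(\rho)$ as $p\to\infty$. We use two known facts.
\begin{itemize}
\item[(F1)] On a domain of second kind, \eqref{eq:mfe} has exactly one solution $\psi_*$. The density $\rho_*:=-\Delta\psi_*$ is bounded, and it is the only minimizer of $F_\infty$ among the densities in $\PP(\Omega)$ with $S_\infty<\infty$ (see \cite{CLMP1,CCL,BL}).
\item[(F2)] For every $E>0$, the infimum $h_\infty(E):=\inf\{S_\infty(\rho):\rho\in\PP(\Omega),\ \EE(\rho)=E\}$ is attained (see \cite{CLMP2}).
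\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
{\em Step 1: property \eqref{P}.} Fix $\oE>\max\{E_0,\EE(\rho_*)\}$. By (F1) and (F2),
\[
h_\infty(\oE)-8\pi\oE>F_\infty(\rho_*)\,.
\]
Let $\omega_r$ be the uniform density on a disc of radius $r$ with a fixed centre in $\Omega$. As $r\to0$,
\begin{equation}
\label{eq:disc}
S_\infty(\omega_r)=2\log\frac1r+O(1)\,,\qquad\EE(\omega_r)=\frac1{4\pi}\log\frac1r+O(1)\,,
\end{equation}
so $F_\infty(\omega_r)$ is bounded. Define $\theta_r$ by $\oE=(1-\theta_r)\EE(\rho_*)+\theta_r\EE(\omega_r)$. Since $\theta_r\to0^+$, we can fix $r$ such that
\[
h_\infty(\oE)-8\pi\oE>(1-\theta_r)F_\infty(\rho_*)+\theta_rF_\infty(\omega_r)\,,
\]
that is, $h_\infty(\oE)>(1-\theta_r)S_\infty(\rho_*)+\theta_rS_\infty(\omega_r)$. By \eqref{eq:S}, for all large $p$,
\[
\inf_{\EE(\rho)=\oE}S_p(\rho)\geq h_\infty(\oE)>(1-\theta_r)S_p(\rho_*)+\theta_rS_p(\omega_r)\,.
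\]
As $S_p$ is an increasing affine function of $X_m$, this is \eqref{P}. Lemma \ref{lem:P} gives $\lambda_p\in Z_{p,\Omega}$ and $\rho_p^\pm\in\VV_p(\lambda_p)$ with $\EE(\rho_p^-)<\oE<\EE(\rho_p^+)$.

\smallskip
{\em Step 2: $\beta_p:=(p+1)\lambda_p\to8\pi$.} Comparing $\rho_p^-$ with $\omega_r$ and using \eqref{eq:S},
\[
\beta_p\big(\EE(\omega_r)-\oE\big)\leq S_p(\omega_r)+\log|\Omega|\,.
\]
Letting $p\to\infty$ and then $r\to0$, \eqref{eq:disc} gives $\limsup\beta_p\leq8\pi$. Comparing $\rho_p^+$ with $\rho_*$, and using \eqref{eq:S} and $F_\infty(\rho_p^+)\geq F_\infty(\rho_*)$, we find
\[
(8\pi-\beta_p)\big(\EE(\rho_p^+)-\EE(\rho_*)\big)\leq S_p(\rho_*)-S_\infty(\rho_*)\to0\,.
\]
The second factor on the left exceeds $\oE-\EE(\rho_*)>0$, so $\liminf\beta_p\geq8\pi$.

\smallskip
{\em Step 3: positivity.} Let $\rho\in\VV_p(\lambda_p)$ and $X:=X_m(\rho)\geq|\Omega|^{-1/p}$. The Green function of $\Omega$ satisfies
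\[
G(x,y)\leq\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|}\,.
\]
With $s:=7\pi/2<4\pi$, the integral $\int_\Omega e^{sG(x,y)}\,dy$ is therefore bounded uniformly in $x$. By Jensen's inequality and \eqref{eq:S},
\[
s\,G\rho(x)\leq S_\infty(\rho)+\log\int_\Omega e^{sG(x,y)}\,dy\leq p\log X+C\leq\frac{pX}e+C\,,
\]
with $C>0$ depending only on $\Omega$. For large $p$ we have $\beta_p\leq9\pi$, and then \eqref{eq:alpha} gives
\[
\alpha(\rho)\geq X-\frac{9\pi}{s(p+1)}\left(\frac{pX}e+C\right)\geq\left(1-\frac{18}{7e}\right)|\Omega|^{-1/p}-\frac{18\,C}{7(p+1)}\,.
\]
Since $7e>18$, the right-hand side is positive for large $p$.
\end{proof}

\section{Domains far from balls: proof of Theorem \ref{thm:far}}
\label{sec:far}

In this section $c,C$ denote positive constants depending only on $N$ and $p$. Dilating $\Omega$ maps variational solutions to variational solutions, with a rescaled $\lambda$ and the same sign of $\alpha$. So we may assume that $\mu_1(\Omega)=1$.

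\begin{lemma}
\label{lem:far}
If $\mu_1(\Omega)=1$, then $\EE(\rho)\leq CX_m(\rho)^{2/m}$ for every $\rho\in\PP(\Omega)\cap L^m$. Moreover, there is $\sigma\in\PP(\Omega)$ with $X_m(\sigma)\leq C$ and $\EE(\sigma)\geq c$.
\end{lemma}

\begin{proof}
For $w\in H_0^1(\Omega)$, the Sobolev inequality in $\R^N$ and $\mu_1(\Omega)=1$ give $\|w\|_{p+1}\leq C\|\nabla w\|_2$. The first claim follows by duality.

For the second one we use a standard localization. Let $\phi>0$ be a first eigenfunction. Fix $0\leq\chi\in C_c^\infty(\R^N)$, depending only on $N$, with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2\leq1$. The functions $w_z:=\chi(\cdot-z)\phi$ satisfy
\[
\int_{\R^N}\|w_z\|_2^2\,dz=\|\phi\|_2^2\,,\qquad\int_{\R^N}\|\nabla w_z\|_2^2\,dz=\|\nabla\phi\|_2^2+\|\nabla\chi\|_2^2\|\phi\|_2^2\leq2\|\phi\|_2^2\,.
\]
Hence there is $z$ with $w_z\not\equiv0$ and $\|\nabla w_z\|_2^2\leq2\|w_z\|_2^2$. Put $\sigma:=w_z/\|w_z\|_1$. Its support has measure at most $C$, so $\|\sigma\|_2\geq c$. Nash's inequality $\|\sigma\|_2^{1+2/N}\leq C\|\nabla\sigma\|_2\|\sigma\|_1^{2/N}$ gives $\|\sigma\|_2\leq C$. As $1<m<2$, we get $X_m(\sigma)\leq C$. Finally, since $\|\sigma\|_2^2=\int_\Omega\nabla\sigma\cdot\nabla G\sigma$,
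\[
2\EE(\sigma)=\|\nabla G\sigma\|_2^2\geq\frac{\|\sigma\|_2^4}{\|\nabla\sigma\|_2^2}\geq\frac12\|\sigma\|_2^2\geq c\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Suppose that some $\rho\in\VV_p(\lambda)$ has $\alpha(\rho)=0$, and write $X:=X_m(\rho)$. By \eqref{eq:alpha},
\[
X=2\lambda\EE(\rho)\,,\qquad f_p(\lambda)=\left(\frac1m-\frac12\right)X>0\,.
\]
For the density $\sigma$ of Lemma \ref{lem:far} we then have $F_{p,\lambda}(\sigma)>0$, so $\lambda\leq C$. By the same lemma, $X=2\lambda\EE(\rho)\leq CX^{2/m}$. As $2/m>1$, this yields $X\geq c$, and hence $f_p(\lambda)\geq c$. On the other hand, testing with the uniform density gives $f_p(\lambda)\leq|\Omega|^{-1/p}$. The two bounds are incompatible when $|\Omega|\geq K(N,p)$.

For such domains, the continuous function
\[
\Theta(\lambda,E):=(2-m)\lambda E-mf_p(\lambda)
\]
equals $-\alpha(\rho)\neq0$ at $(\lambda,\EE(\rho))$ for every $\rho\in\VV_p(\lambda)$. By Proposition \ref{prop:basic}(iii) it satisfies the assumptions of Lemma \ref{lem:gap}, which provides the required $\lambda$ and $\rho^\pm$.
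\end{proof}

\begin{remark}
{\rm There is a threshold current below which variational solutions are positive and above which they are not (see \cite{BM} and \cite[Theorem A]{BJ}). The value of $\lambda$ in Theorem \ref{thm:far} corresponds to this threshold. The theorem shows that, at the threshold itself, both signs of the boundary value can occur. It also shows that on these domains no positive solution of the Lane--Emden problem $-\Delta v=v^p$, $v\in H_0^1(\Omega)$, is a variational solution of \eqref{eq:plasma}.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACT} F. Agostinho, S. Correia, H. Tavares, Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph, {\em Nonlinearity} {\bf 37} (2024), 025005.

\bibitem{BM} C. Bandle, M. Marcus, A priori estimates and the boundary value of solutions for a problem arising in plasma physics, {\em Nonlinear Anal.} {\bf 7} (1983), 439--451.

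\bibitem{BS} C. Bandle, R.P. Sperb, Qualitative behavior and bounds in a nonlinear plasma problem, {\em SIAM J. Math. Anal.} {\bf 14} (1983), 142--151.

\bibitem{BDM} D. Bartolucci, F. De Marchis, Supercritical mean field equations on convex domains and the Onsager's statistical description of two-dimensional turbulence, {\em Arch. Ration. Mech. Anal.} {\bf 217} (2015), 525--570.

\bibitem{BHJY} D. Bartolucci, Y. Hu, A. Jevnikar, W. Yang, Generic properties of free boundary problems in plasma physics, {\em Nonlinearity} {\bf 35} (2022), 411--444.

\bibitem{BJ} D. Bartolucci, A. Jevnikar, On the uniqueness and monotonicity of solutions of free boundary problems, {\em J. Differential Equations} {\bf 306} (2022), 152--188.

\bibitem{BJWW} D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, Sharp spectral estimates for free boundary problems arising in plasma physics, {\em Differential Integral Equations} {\bf 39} (2026), 935--956.

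\bibitem{BJWW2} D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, The Rabinowitz continuum of subcritical Gelfand problems and free boundary-type equations arising in plasma physics, arXiv:2511.15289.

\bibitem{BL} D. Bartolucci, C.-S. Lin, Existence and uniqueness for mean field equations on multiply connected domains at the critical parameter, {\em Math. Ann.} {\bf 359} (2014), 1--44.

\bibitem{BCN} D. Benedetto, E. Caglioti, M. Nolasco, Microcanonical phase transitions for the vortex system, arXiv:2307.00345.

\bibitem{BB} H. Berestycki, H. Brezis, On a free boundary problem arising in plasma physics, {\em Nonlinear Anal.} {\bf 4} (1980), 415--436.

\bibitem{BCL} A. Blanchet, J.A. Carrillo, Ph. Lauren\c cot, Critical mass for a Patlak--Keller--Segel model with degenerate diffusion in higher dimensions, {\em Calc. Var. Partial Differential Equations} {\bf 35} (2009), 133--168.

\bibitem{CF} L.A. Caffarelli, A. Friedman, Asymptotic estimates for the plasma problem, {\em Duke Math. J.} {\bf 47} (1980), 705--742.

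\bibitem{CLMP1} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, {\em Comm. Math. Phys.} {\bf 143} (1992), 501--525.

\bibitem{CLMP2} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description. Part II, {\em Comm. Math. Phys.} {\bf 174} (1995), 229--260.

\bibitem{CPY} D. Cao, S. Peng, S. Yan, Multiplicity of solutions for the plasma problem in two dimensions, {\em Adv. Math.} {\bf 225} (2010), 2741--2785.

\bibitem{CT} P. Cardaliaguet, R. Tahraoui, On the strict concavity of the harmonic radius in dimension $N\geq3$, {\em J. Math. Pures Appl.} {\bf 81} (2002), 223--240.

\bibitem{CCL} S.-Y.A. Chang, C.-C. Chen, C.-S. Lin, Extremal functions for a mean field equation in two dimension, in {\em Lectures on Partial Differential Equations}, International Press, 2003, 61--93.

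\bibitem{D} S. Dovetta, Non-uniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs, arXiv:2409.04098.

\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, Action versus energy ground states in nonlinear Schr\"odinger equations, {\em Math. Ann.} {\bf 385} (2023), 1545--1576.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, {\em Comm. Math. Phys.} {\bf 68} (1979), 209--243.

\bibitem{LL} E.H. Lieb, M. Loss, {\em Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Sch} D.G. Schaeffer, Non-uniqueness in the equilibrium shape of a confined plasma, {\em Comm. Partial Differential Equations} {\bf 2} (1977), 587--600.

\bibitem{T1} R. Temam, A non-linear eigenvalue problem: the shape at equilibrium of a confined plasma, {\em Arch. Ration. Mech. Anal.} {\bf 60} (1975), 51--73.

\bibitem{T2} R. Temam, Remarks on a free boundary value problem arising in plasma physics, {\em Comm. Partial Differential Equations} {\bf 2} (1977), 563--585.

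\bibitem{WY} G. Wang, D. Ye, On a nonlinear elliptic equation arising in a free boundary problem, {\em Math. Z.} {\bf 244} (2003), 531--548.

\bibitem{Wo} G. Wolansky, Critical behaviour of semi-linear elliptic equations with sub-critical exponents, {\em Nonlinear Anal.} {\bf 26} (1996), 971--995.

\end{thebibliography}

\end{document}
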